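\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pf}{\noindent\textit{Proof:} }
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Eigenvalues of Random Subgraphs of Cartesian Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that percolation destroys almost all spectral degeneracy of a Cartesian power,
at a threshold given by the degree sequence of the factor.
Let $H$ be a connected graph on $k\geq 2$ vertices, let $N=k^n$, and keep each edge of $H^n$
independently with probability $p\in(0,1)$.
If $\sum_{v\in V(H)}(1-p)^{2d_H(v)}<1$, then with high probability every nonzero eigenvalue
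has multiplicity $o(\ln N)$ and algebraic degree larger than $n^{1/100}$,
and each of its eigenvectors is nonzero on $(1-o(1))N$ vertices.
Moreover, all but $o(N)$ eigenvalues are simple. The threshold is sharp.
Unless $H$ is an unbalanced bipartite graph, the first three properties start to hold for the
entire spectrum exactly when the last isolated vertex disappears.
\end{abstract}

\section{Introduction}

The random subgraph $G_p$ of a graph $G$ keeps each edge independently with probability $p=1-q$.
For many graphs $G$, isolated vertices are the only likely obstruction to the connectivity of $G_p$.
This goes back to Erd\H{o}s and R\'enyi \cite{ER} for complete graphs, and to Burtin \cite{Bu} and
Erd\H{o}s and Spencer \cite{ES} for the hypercube.
Joos \cite{Jo} proved it for the Cartesian powers $H^n$ of any connected graph $H$.
With $P(H,x)=\sum_{v\in V(H)}x^{d_H(v)}$, the expected number of isolated vertices of $H^n_p$ is
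$P(H,q)^n$, and if this tends to $\lambda$, then $H^n_p$ is connected with probability tending to
$e^{-\lambda}$. Diskin and Geisler weakened Joos's isoperimetric assumptions for regular graphs
\cite{DG2}, and extended Bollob\'as's hitting time theorem for connectivity and perfect matchings in
the cube \cite{Bo} to products of regular graphs \cite{DG1}.

Every component supports an eigenvector of the adjacency matrix. So it is a stronger statement that
no \emph{eigenvector} is confined to a part of the graph. It can fail inside a single component,
as it does for percolation on lattices \cite{Ch}. Cartesian powers are a demanding test, since their
spectra are extremely degenerate: the $n$-cube has only $n+1$ distinct eigenvalues, all of them integers.

For random subgraphs of complete graphs and related matrices, much is known.
Isolated vertices determine the rank \cite{CV,AE}, eigenvectors have almost full support \cite{RV},
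the spectrum is simple \cite{TV,LV}, and eigenvalues have large algebraic degree \cite{OW}
(see \cite{FJSS} for irreducibility under the extended Riemann hypothesis).
In these models all off-diagonal entries are random.
In $H^n_p$, which has $N=k^n$ vertices, a row has only $O(\ln N)$ random entries, in prescribed
positions. For the cube at $p=1/2$ a row vanishes with probability $1/N$, so no estimate for a single
row survives a union bound over the eigenvalues.

Fix $H$ and $\kappa>0$. We call $p=p(n)$ \textit{admissible} if $q\geq\kappa$ and
$P(H,q^2)\leq 1-\kappa$. Let $A$ be the adjacency matrix of $H^n_p$ and $X$ the number of its isolated
vertices. If $H$ is bipartite, let $V_0,V_1$ be the classes of $H^n$ and $X_i$ the number of isolated
vertices in $V_i$.

\begin{thm}\label{main}
Let $H$ be a connected graph on $k\geq2$ vertices, let $\gamma=\frac1{400k}$, and let $p$ be admissible.
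For large $n$, with probability at least $1-\exp(-n^{1/50})$,
\begin{enumerate}[(a)]
\item every eigenvector of $A$ with nonzero eigenvalue has fewer than $Nn^{-\gamma}$ zero entries,
\item every nonzero eigenvalue has multiplicity $O(n/\ln\ln n)$,
\item every nonzero eigenvalue has degree larger than $n^{1/100}$ over $\mathbb{Q}$, and
\item the rank of $A$ is $2\min_i(|V_i|-X_i)$ if $H$ is bipartite, and $N-X$ otherwise.
\end{enumerate}
Furthermore, the expected number of simple eigenvalues is $N-O(N/\sqrt{\ln n})$.
\end{thm}

The main assertions are (a), (b) and (c), which to our knowledge are new even for the hypercube.
Their threshold is sharp. If $p\in(0,1)$ is fixed and $P(H,q^2)>1$, then the second moment method
gives exponentially many isolated edges, and the eigenvalue $1$ violates all three.
For the cube the threshold is $p=1-1/\sqrt2$.
Part (a) implies that only one component is nontrivial, which is the main step in Joos's theorem for $H^n$.
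Part (d) comes out of the proof of (c) and lets us include the eigenvalue $0$.

\begin{coro}\label{cor}
Let $H$ be a connected graph on $k\geq 2$ vertices that is not bipartite or has two classes of equal
size. Call a spanning subgraph of $H^n$ \emph{generic} if its adjacency matrix is nonsingular and
satisfies (a), (b) and (c). If $P(H,q)^n\to\lambda>0$, then
\[
\lim_{n\to\infty}\PP[H^n_p\text{ is generic}]=e^{-\lambda}.
\]
If the edges of $H^n$ are added in a uniformly random order, then with probability $1-o(1)$ the first
graph without isolated vertices is generic.
\end{coro}

For (a) and (b) we delete many vertices and put them back one at a time, extending the one-vertex
argument of \cite{TV}. The new ingredient is Lemma \ref{excess}, which controls the eigenspaces along
the way for all eigenvalues at once. For (c) and (d) we count kernel vectors over finite fields, as
Huang \cite{Hu} did for random regular graphs, and take a union bound over polynomials as in \cite{OW}.
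The count is governed by a spin system with many ground states. We show that it is ordered, using
ideas of Kahn \cite{Ka} and Peled and Spinka \cite{PS}. Both parts use approximations of sets in the
manner of Sapozhenko \cite{Sa}.

\section{Preliminaries}

Let $G=H^n$ and $V=V(G)$. The positive constants $c,C$ depend only on $H$ and $\kappa$ and may change
from line to line. We take $n$ large and ignore roundings.
We write $\Gamma(v)$ for the neighborhood of $v$ and $d(v)$ for its degree, and put
$\Gamma(S)=\bigcup_{v\in S}\Gamma(v)$, $\Gamma[S]=S\cup\Gamma(S)$ and $d_S(v)=|\Gamma(v)\cap S|$.
All degrees lie in $[n,kn]$, degrees of adjacent vertices differ by less than $k$, and $G$ is
$k$-colorable. Two vertices have at most $k$ common neighbors, so
\begin{equation}\label{nbhd}
|S|\geq n^{0.9}\quad\text{implies}\quad |\Gamma[S]|\geq n^{1.9}/2 .
\end{equation}
A set is \textit{$r$-linked} if it becomes connected when vertices at distance at most $r$ are joined.
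For fixed $r$, a vertex lies in $n^{O(s)}$ such sets of size $s$.
\textit{Linked} means $2$-linked in $G$. If $\Theta$ is diagonal, then a vector lies in the kernel of
$A-\Theta$ if and only if its restrictions to the linked components of its support do.

Let $\cE$ be a space of real vectors and $r(S)$ the dimension of its restriction to the coordinates in $S$.
Since $r$ is monotone and submodular, it satisfies Shearer's inequality:
$r(I)\leq\sum_j c_j\,r(S_j\cap I)$ if $c_j\geq0$ and $\sum_{j:v\in S_j}c_j\geq1$ for all $v\in I$.
For admissible $p$, a vector of independent Bernoulli$(p)$ variables is orthogonal to a space of
dimension $r$, whose support has size $j$, with probability at most
\begin{equation}\label{LO}
\min\{(1-c)^r,\ C/\sqrt{j}\}.
\end{equation}
These are Odlyzko's lemma and the Erd\H{o}s--Littlewood--Offord inequality.

The first lemma is a version for partitions of Talagrand's inequality \cite{Ta}, proved by the
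semigroup method of Ledoux \cite{Le}.

\begin{lemma}\label{iso}
Let $V$ be partitioned, let $\alpha\leq1/2$, and suppose that the parts of size at most $\alpha N$ cover
$m$ vertices. Assign each edge between different parts to one of its ends, and let $h(x)$ edges be
assigned to $x$. Then $\sum_x\sqrt{h(x)}\geq c\,m\sqrt{\ln(1/\alpha)}$.
In particular, if $W$ meets all edges leaving a set $Y$, then $\min\{|Y|,N-|Y|\}\leq C\sqrt n\,|W|$.
\end{lemma}

\pf
Let $p_t$ be the heat kernel of $H$ with rate $1$ on every edge and $P_t$ its $n$-fold product.
Let $t\leq2$. Since $p_t(a,b)$ has order $t^{\mathrm{dist}(a,b)}$, we have
$\sum_wp_t(b,w)^2/p_t(a,w)\leq C/t$ for $ab\in E(H)$.
Fix $x$, let $\xi$ have law $P_t(x,\cdot)$, and for $y\in\Gamma(x)$ put $R_y=P_t(y,\xi)/P_t(x,\xi)-1$.
This variable has mean $0$ and variance at most $C/t$, and depends only on the coordinate of $\xi$ in
which $x$ and $y$ differ. So a signed sum of $j$ of the $R_y$ has variance at most $Cj/t$.
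Also $P_t1_Y(y)-P_t1_Y(x)=\E[1_Y(\xi)R_y]$.

For a part $Y$, let $h_Y$ of the edges $xy$ assigned to $x$ leave $Y$, so that $\sum_Yh_Y=2h(x)$.
Summing over these edges and using Cauchy--Schwarz twice,
\[
\sum_Y\sum_y|P_t1_Y(y)-P_t1_Y(x)|\leq\sum_Y\sqrt{\PP[\xi\in Y]\,Ch_Y/t}\leq C\sqrt{h(x)/t}.
\]
Therefore
\[
\sum_Y\big(|Y|-\langle1_Y,P_t1_Y\rangle\big)
=\int_0^t\sum_Y\sum_{\substack{xy\in E(G)\\x\in Y,\,y\notin Y}}\big(P_s1_Y(x)-P_s1_Y(y)\big)\,ds
\leq C\sqrt t\sum_x\sqrt{h(x)}.
\]
All terms on the left are nonnegative. The log-Sobolev constant of the product chain equals that of
$H$, so hypercontractivity \cite{DS} gives $\langle1_Y,P_t1_Y\rangle\leq|Y|(|Y|/N)^{ct}$.
Take $t=1/\ln(1/\alpha)$. $\Box$

\medskip
Let $\sigma=n^{1/20}$. Call a linked set $S$ with $2\leq|S|<n^{0.9}$ \textit{silent} if no edge of $G_p$
joins $S$ to a vertex $u\notin S$ with $d_S(u)=1$. Over any field, a linked set of such a size that is
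the support of a kernel vector of $A-\Theta$ is silent.

\begin{lemma}\label{silent}
If $p$ is admissible, then $\E\sum_{S\text{ silent}}e^{\sigma|S|}\leq e^{-cn}$.
\end{lemma}

\pf
If $v\in S$ and $|S|=s$, then all degrees in $S$ are $d(v)+O(s)$, so $s\,d(v)-O(s^2)$ given edges must
be absent. The expectation is thus at most
\[
\sum_{s\geq 2}e^{o(n)s}\sum_vq^{s\,d(v)}\leq P(H,q^2)^n\sum_{s\geq2}e^{o(n)s}q^{(s-2)n}\leq e^{-cn}.\quad\Box
\]

\begin{thm}[Finner \cite{Fi}]\label{finner}
On a finite product of finite measure spaces, let $F_j\geq0$ depend only on the coordinates in $S_j$.
If $w_j>0$ and $\sum_{j:v\in S_j}w_j=1$ for every coordinate $v$, then
$\int\prod_jF_j^{w_j}\leq\prod_j(\int F_j)^{w_j}$, where $F_j$ is integrated over the coordinates in $S_j$.
\end{thm}

\section{Results and Proofs}

From now on $p$ is admissible. Lemmas \ref{excess} to \ref{mult} prove (a) and (b).
Lemmas \ref{local} to \ref{negl} are independent of them and lead to (c) and (d).

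For a real $\theta\neq0$ and $U,T\subseteq V$, let $\cE(U,T)$ be the space of real vectors $y$
supported in $U\setminus T$ with $(Ay)_v=\theta y_v$ for all $v\notin T$.
It depends only on $\theta$ and $G_p-T$.
Given $U$, $T_0$ and distinct vertices $u_1,\dots,u_t\notin T_0$, put
$T_i=T_0\cup\{u_1,\dots,u_i\}$ and $\cE_i=\cE(U,T_i)$. Unless stated otherwise, $T_0=\emptyset$. Then
\[
\{y\in\cE_{i-1}:y_{u_i}=0\}=\{y\in\cE_i:(Ay)_{u_i}=0\}.
\]
Call step $i$ \textit{idle} if $(Ay)_{u_i}=0$ for all $y\in\cE_i$.
For $y'\in\cE_{i-1}$ and $y\in\cE_i$, symmetry of $A$ gives
$y'_{u_i}(Ay)_{u_i}=y^{\top}(A-\theta)y'=0$.
So if step $i$ is not idle, then $\cE_{i-1}$ vanishes at $u_i$ and $\dim\cE_i=\dim\cE_{i-1}+1$.
If no $u_i$ lies in $U$, then the spaces increase, and at most $\dim\cE_t$ steps are not idle.

Let $\rho_i$ be the probability that step $i$ is idle given $G_p-T_i$. It is bounded by \eqref{LO},
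applied to the restriction of $\cE_i$ to $\Gamma(u_i)$. For fixed $U,T_0,u_1,\dots,u_t$ and
$J\subseteq\{1,\dots,t\}$,
\begin{equation}\label{key}
\E\sum_{\theta:\,\cE_t\neq0}\ \prod_{i\in J}\frac{1[i\text{ is idle}]}{\rho_i}\leq N .
\end{equation}
Indeed, exposing $G_p-T_t$ leaves at most $N$ values of $\theta$. For each of them, put back
$u_t,\dots,u_1$ in this order; every factor has conditional mean $1$.

\begin{lemma}\label{excess}
Let $U,F,T\subseteq V$ and $\tau\geq n$ be fixed. Suppose that $|F|\leq n^{0.81}\tau$ and that every
vertex of $U$ has at most $n/\sqrt{\ln n}$ neighbors outside $F$. Let $\eta=\frac1{2k}$ and
$\omega(T)=\sum_{u\in T\cap F}d_U(u)/d(u)$. With probability at least $1-\exp(-\tau n^{0.14})$,
\[
\dim\cE(U,T)<(1-\eta)\,\omega(T)+\tau\qquad\text{for all }\theta\neq0 .
\]
\end{lemma}

\pf
Call $\dim\cE(U,T')-(1-\eta)\omega(T')$ the \textit{excess} of $T'$, and let $r$ be the rank function
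of $\cE(U,T')$. As $\theta\neq0$, no nonzero vector of this space is supported on an independent set.
So if $I$ arises from $U$ by removing a class of a proper $k$-coloring of $G$, then
$r(I)=\dim\cE(U,T')$. The sets $\Gamma(u)$, $u\in F$, with weights $1/d(u)$ cover each vertex of $I$
with weight $1-o(1)$. Apply Shearer's inequality, use $r(\Gamma(u)\cap I)\leq d_I(u)$ for $u\in T'$,
and average over the $k$ classes. This gives
\[
(1-o(1))\dim\cE(U,T')\leq\Big(1-\frac1k\Big)\omega(T')+\sum_{u\in F\setminus T'}\frac{r(\Gamma(u))}{d(u)}.
\]
Let $L=n^{0.15}$. The vertices with $r(\Gamma(u))<L+1$ contribute $o(\tau)$ to the sum.
Hence, if the excess is at least $\tau/2$, then at least $\tau/3\geq|F|/n$ vertices
$u\in F\setminus T'$ have $r(\Gamma(u))\geq L+1$.

Suppose that $T_0=T$ has excess at least $\tau$ for some $\theta$. Repeatedly add a uniformly chosen
such vertex, until the excess drops below $\tau/2$. This must happen, as $F$ is finite.
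Every step has $\rho_i\leq(1-c)^L$, because $\cE_i$ contains a subspace of $\cE_{i-1}$ of codimension at
most $1$. An idle step lowers the excess by at most $2$, and any other step raises it by at least $\eta$.
So an outcome of length $j$ has at least $\tau/6+\eta j/3$ idle steps, and $\cE_j\neq0$.

An outcome of length $j$ is chosen with probability at most $(n/|F|)^j$, so these numbers sum to at
least $1$ over all outcomes. There are at most $|F|^j$ sequences of length $j$. By \eqref{key} and
Markov's inequality, the probability that such a $\theta$ exists is at most
\[
\sum_{j\geq1}n^j\,2^jN(1-c)^{L(\tau/6+\eta j/3)}\leq\exp(-\tau n^{0.14}).\quad\Box
\]

\begin{lemma}\label{support}
Statement (a) holds with probability at least $1-e^{-cn}$.
\end{lemma}

\pf
Let $S$ be the support of an eigenvector with eigenvalue $\theta\neq0$, and suppose that
$s=|S|\leq N-Nn^{-\gamma}$. We may assume that $S$ is linked. Clearly $s\geq2$, so by
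Lemma \ref{silent} we may assume that $s\geq n^{0.9}$.

\head{Case 1} ($|\Gamma[S]|\geq n^{0.1}s$):
Fix $S$, let $U=S$, and let $u_1,\dots,u_t$ list $\Gamma[S]\setminus S$. Every $\cE_i$ contains the
eigenvector, so $\rho_i\leq1-c$, and at most $s$ steps are not idle. By \eqref{key} and \eqref{nbhd},
this has probability at most $N\binom ts(1-c)^{t-s}\leq e^{-ct}$.
There are $Nn^{O(s)}$ sets $S$ and $t\geq\max\{n^{0.1}s,n^{1.9}\}/4$, so the total is at most $e^{-n}$.

\head{Case 2} ($|\Gamma[S]|<n^{0.1}s$):
Now $s\geq n^{1.8}/2$ by \eqref{nbhd}. Let $Z=\{u\notin S:d_S(u)\geq n^{0.1}\}$.
A \textit{test} is a triple $(U,F,T)$ such that $|F|\leq n^{0.1}s$, each vertex of $U$ has at most
$n^{0.9}$ neighbors outside $F$, and $t=|T|\geq sn^{-0.7}$. It \textit{catches} $S$ if $S\subseteq U$ and
\begin{enumerate}[(i)]
\item $T\subseteq Z$, or
\item $T\cap U=\emptyset$, $d_U(u)\leq2n^{0.1}$ for all $u\in T$, and all but $t/\ln n$ vertices of $T$
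have a neighbor in $S$.
\end{enumerate}
Fix a test and apply \eqref{key} to the set $U\setminus T$ and a listing of $T$.
For (i), Lemma \ref{excess} with $\tau=\eta t/2$ leaves at least $t/4k$ idle steps, each with
$\rho_i\leq Cn^{-0.05}$. For (ii), Lemma \ref{excess} with $\tau=t/\ln n$ leaves at least $t-3t/\ln n$
idle steps with $\rho_i\leq1-c$. As $t\geq n^{1.1}/2$, the probability that the test catches the support
of some eigenvector is at most $n^{-t/100k}$ for (i) and at most $e^{-ct}$ for (ii).

For each $s$ we construct three random tests, independent of $G_p$ and each with a fixed $t$.
Every set $S$ of Case 2 will be caught by the first or the second through (i) with probability at least
$n^{-t/150k}$, or by the third through (ii) with probability at least $e^{-o(t)}$.
By Fubini's theorem, Case 2 then has probability at most $3Ne^{-cn^{1.1}}$.

We first approximate $S$. Starting with $R=\emptyset$, add a vertex of $S$ to $R$ as long as one has more
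than $n^{0.9}$ neighbors outside $\Gamma(R)$. The final set $R$ is $6$-linked and $|R|\leq sn^{-0.8}$.
Let $F=\Gamma(R)$, and let $U\supseteq S$ consist of all vertices with at most $n^{0.9}$ neighbors
outside $F$. Then $|U|\leq2k|F|$. Next we choose $Y$ with
\[
\{v\in U:d_S(v)\geq 2d(v)/3\}\subseteq Y\subseteq\{v\in U:d_S(v)\geq d(v)/3\}.
\]
To do so, sample the vertices of $S$ with probability $n^{-0.8}$, take all $v\in U$ with at least
$n^{-0.8}d(v)/2$ sampled neighbors, and correct the errors. By Chernoff's bound, some sample has
$O(sn^{-0.8})$ elements and errors. So $(U,F,Y)$ lies in a family of size $n^{O(sn^{-0.8})}$ that depends
only on $s$. Each random test begins by guessing a member uniformly. Let $S'=S\setminus Y$.

Suppose that $|S'|\geq sn^{-0.65}$, and let $t=sn^{-0.7}$. Each vertex of $S'$ has more than $n/3$
neighbors outside $S$. At most $n^{0.2}s$ edges join $S$ to $V\setminus(S\cup Z)$, and at most
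$kn^{0.3}s$ edges meet any $t$ given vertices. Both numbers are $o(n|S'|)$. So we can greedily build
$T\subseteq Z$ from $4t/n$ disjoint sets, each consisting of $n/4$ neighbors of one vertex of $U$.
There are $n^{O(t/n)}2^{4kt}=e^{O(t)}$ such unions, and the first test guesses one.

Suppose now that $|S'|<sn^{-0.65}$, and let $t=sn^{-0.6}$. The second test guesses $S'\subseteq U$,
which succeeds with probability $e^{-o(t)}$. For a set $T$ put $Y_T=(Y\cup S')\setminus T$ and
$B_T=\Gamma(Y_T)\setminus(Y_T\cup T)$. Let $\mu_T$ be the average of three distributions:
a uniform vertex of $V$, a uniform vertex of $B_T$, and a uniform neighbor in $Y_T$ of a uniform vertex
of $B_T$. (If $B_T$ is empty, use only the first.) Starting with $T=\emptyset$, the test adds a vertex
drawn from $\mu_T$, and does so $t$ times. If $\mu_T(Z\setminus T)\geq n^{-2\gamma}$ for all
$T\subseteq Z$ with $|T|<t$, it catches $S$ with probability at least
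$e^{-o(t)}n^{-2\gamma t}\geq n^{-t/150k}$.

Otherwise fix such a $T$ with $\mu_T(Z\setminus T)<n^{-2\gamma}$. We have $S\subseteq Y_T\subseteq U$ and
$Y_T\setminus S\subseteq Z\setminus T$. Hence $|Y_T|\leq s+3Nn^{-2\gamma}\leq N-Nn^{-\gamma}/2$, and
Lemma \ref{iso} gives $|B_T|\geq sn^{-0.51}$. All but an $O(n^{-2\gamma})$ fraction of the vertices
$u\in B_T$ lie outside $Z$ and satisfy $d_S(u)\geq d_{Y_T}(u)/2$. These have a neighbor in $S$ and belong to
$B=\{u\notin Y_T:1\leq d_{Y_T}(u)\leq2n^{0.1}\}$, which is a subset of $B_T\cup T$.
The third test guesses $Y_T$ among $n^{O(sn^{-0.6})}$ possibilities and outputs $Y_T$, $F$ and a random
subset of $B$ of size $sn^{-0.55}$. If its guesses are right, then (ii) holds with probability at least
$1/2$ by Markov's inequality. $\Box$

\begin{lemma}\label{mult}
Let $m_t$ be the number of distinct nonzero eigenvalues of multiplicity larger than $t$. There is an
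event $\mathcal G$ of probability at least $1-e^{-cn}$ such that
$\E[m_t1_{\mathcal G}]\leq N(c\sqrt{\ln n})^{-t}$ for all $t\geq1$.
\end{lemma}

\pf
We first show that, for a large constant $C_0$ and with probability at least $1-e^{-n}$, the support $S$
of every eigenvector with nonzero eigenvalue satisfies
\begin{equation}\label{zeros}
\sum_{u\notin S}\sqrt{d_S(u)}\leq C_0N .
\end{equation}
Let $t=Nn^{-0.6}$ and $\tau=Nn^{-0.7}$. Call a sequence $T=(u_1,\dots,u_t)$ of distinct vertices
\textit{scattered} if every vertex has at most $n/\sqrt{\ln n}$ neighbors in it. Let $\Psi(T)$ be the
maximum of $\prod_i\sqrt{d_S(u_i)}$ over all supports $S$ disjoint from $T$, or $0$ if there is none.
If $T$ is scattered, then Lemma \ref{excess} with $U=F=V\setminus T$ shows that fewer than $\tau$ steps
are not idle, except with probability $n^{-t}$. Since $\sqrt{d_S(u_i)}\leq C/\rho_i$, \eqref{key} yields
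\[
\E\Psi(T)\leq(kn)^{t/2}n^{-t}+2^tN(kn)^{\tau/2}C^t\leq C_1^t .
\]
If $S$ violates \eqref{zeros}, draw $u_1,\dots,u_t\notin S$ without repetition, with probabilities
proportional to $\sqrt{d_S(u)}$. The remaining weight always exceeds $C_0N/2$. The number of draws in a
given neighborhood is dominated by a binomial variable of mean $O(n^{0.9})$, so $T$ is scattered with
probability at least $1-Ne^{-cn\sqrt{\ln n}}\geq1/2$. Thus the sum of $\Psi(T)$ over scattered $T$ is at
least $(C_0N/2)^t/2$. Its mean is at most $(C_1N)^t$, and Markov's inequality proves the claim.

Let $\mathcal G$ be the event that (a) and \eqref{zeros} hold, and assume $\mathcal G$.
Let $\cE$ be a space of dimension at least $2$ of eigenvectors for some $\theta\neq0$, with support $S$.
For $u\in S$, let $j(u)$ be the number of neighbors of $u$ in the support of $\{y\in\cE:y_u=0\}$.
Partition $V$ into $V\setminus S$ and the classes of vertices of $S$ whose coordinate functionals on
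$\cE$ are proportional. Some eigenvector vanishes on each part, so all parts are smaller than
$Nn^{-\gamma}$. Also $j(u)$ counts the neighbors of $u$ in other classes.
Apply Lemma \ref{iso}, assigning the edges that leave $S$ to their ends outside $S$.
As $S$ is the support of a generic vector of $\cE$, \eqref{zeros} gives
\[
\sum_{u\in S}\sqrt{j(u)}\geq cN\sqrt{\ln n}.
\]
Now let $t\geq 1$ be arbitrary, let $\theta\neq0$ have multiplicity larger than $t$, and take $U=V$.
Consider the sequences in which each $u_i$ lies in the support of $\cE_{i-1}$. All their steps are idle,
and $\cE_i=\{y\in\cE_{i-1}:y_{u_i}=0\}$. By \eqref{LO} and the last display, the sum of
$\prod_i\rho_i^{-1}$ over these sequences is at least $(cN\sqrt{\ln n})^t$.
Summing \eqref{key} over the at most $N^t$ sequences finishes the proof. $\Box$

\bigskip
We turn to the spin system. Let $H'$ be a spanning tree of $H$ and $G'=(H')^n$. This graph is bipartite,
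and the sizes of its classes $V_0,V_1$ differ by at most $(k-2)^n$. Until the end of Lemma \ref{order},
neighborhoods, degrees and distances refer to $G'$. Note that \eqref{nbhd} and Lemma \ref{iso} apply to $G'$.
Fix a constant $\beta>0$ with $\beta\leq8pq$ and $qe^\beta\leq1-\beta$ for all admissible $p$.

Let $\GG$ be an abelian group of order at most $e^\sigma$ with a symmetric nondegenerate biadditive
pairing $a\cdot b\in\mathbb{R}/\mathbb{Z}$, and let $\|\cdot\|$ denote the distance to the nearest integer.
There are at most $e^{2\sigma^2}$ subgroups $M$, chains of subgroups have length at most $2\sigma$, and
$|M||M^\perp|=|\GG|$. By inspecting the finite subgroups of $\mathbb{R}/\mathbb{Z}$,
\begin{equation}\label{twofifths}
\text{if }b\notin M^\perp,\text{ then }\|a\cdot b\|\geq1/4\text{ for at least }2|M|/5\text{ elements }a\in M.
\end{equation}
For $n\leq d\leq kn$ and $a\in\GG^d$, let $M(a)$ be the subgroup generated by the entries, and put
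\[
Q(b)=\sum_i\|a_i\cdot b\|^2,\qquad f(a)=\sum_{b\in\GG}e^{-\beta Q(b)}.
\]
Call $a$ \textit{clean} if for every $b\notin M(a)^\perp$ more than $d/3$ entries satisfy
$\|a_i\cdot b\|\geq1/4$. In that case no proper subgroup of $M(a)$ contains $2d/3$ entries, and
$f(a)\leq(1+e^{-cn})|M(a)^\perp|$.
The next proof uses Hal\'asz's level sets \cite{Ha} and a sampling idea from \cite{CMMM}.

\begin{lemma}\label{local}
The sum of $f(a)^{d+k}$ over all $a\in\GG^d$ that are not clean is at most $e^{-cn}|\GG|^d$.
\end{lemma}

\pf
Let $\Lambda=\{b:Q(b)\leq\sigma^2\}$ and let $B$ be its $\sigma$-fold sumset. Since $\sqrt Q$ is
subadditive, $Q\leq\sigma^4$ on $B$. The elements outside $\Lambda$ contribute at most $e^{-\sigma}$ to
$f(a)$. For a nonempty set $D\subseteq\GG$, at most $e^{\sigma^6}|D|^d$ tuples have all but $100\sigma^4$
entries in $D$, and $\sigma^6=o(n)$.

Suppose that $B$ is a subgroup, and let $M=B^\perp$. Then $M\subseteq M(a)$, as $M(a)^\perp\subseteq\Lambda$.
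Averaging $Q$ over $B$ and using \eqref{twofifths}, at most $40\sigma^4$ entries lie outside $M$.
If one does, then $f(a)\leq(1-c)|B|$ by \eqref{twofifths}. If none does, then $M=M(a)$ and
$f(a)\leq(1+e^{-\sigma})|B|$, and by \eqref{twofifths} and Hoeffding's inequality at most
$|\GG|e^{-cd}|M|^d$ such tuples are not clean. As $|M||B|=|\GG|$, summing over $M$ gives the bound.

Suppose that $B$ is not a subgroup. Then the Cayley graph generated by $\Lambda$ has a geodesic of length
$\sigma+1$ starting at $0$. The translates of $\Lambda$ by every third of its vertices are disjoint, so
$|B|\geq\sigma|\Lambda|/3$. Let $\mu(x)$ be the mean of $\|x\cdot b\|^2$ over $b\in B$. By Hoeffding's
inequality, some $\sigma^2$ elements of $B$ give a sample mean within $0.01$ of $\mu(x)$ for all $x\in\GG$.
Let $D$ be the set where this sample mean is at most $0.02$. There are at most $e^{\sigma^3}$ such sets.
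All but $100\sigma^4$ entries have $\mu(a_i)\leq0.01$ and so lie in $D$. For $x\in D$, the mean of
$\cos(2\pi x\cdot b)$ over $B$ is at least $1-2\pi^2\cdot0.03>0.4$, so $|D|\leq7|\GG|/|B|$ by Parseval's
identity. Thus $f(a)\leq2|\Lambda|\leq42|\GG|/(\sigma|D|)$, and these tuples contribute at most
$e^{o(n)}(42/\sigma)^d|\GG|^d$. $\Box$

\medskip
The \textit{weight} of a configuration $z\in\GG^V$ is
$w(z)=\exp(-\beta\sum_{uv\in E(G')}\|z_u\cdot z_v\|^2)$.
A \textit{phase} is a pair $K=(K_0,K_1)$ of subgroups with $K_0=K_1^\perp$.
Write $K_v=K_i$ for $v\in V_i$, and $\Pi_K=\prod_v|K_v|=|\GG|^{N/2+O((k-2)^n)}$.
A \textit{defect} is a vertex with $z_v\notin K_v$. Let $\epsilon=\sigma^{-2}$. We say that $z$ is
\textit{near} $K$ if it has at most $\epsilon N$ defects.

For $u\in V_0$, let $M_u$ be generated by the tuple $(z_v)_{v\in\Gamma(u)}$, and call $u$ clean if this
tuple is. Given $K$, call $u$ \textit{active} unless it is clean and $M_u=K_1$.
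Given $U\subseteq V_0$, a vertex is \textit{inner} if all vertices of $V_0$ within distance $2$ of it
lie in $U$, and \textit{deep} if it and its neighbors are inner.
Call $z$ \textit{$(U,g)$-smooth} if there are subgroups $M_v\ni z_v$ for $v\in V_1$ and a set $W$ with
$|W|\leq gn^{-0.65}$, such that all deep vertices of $V_0\setminus W$ are clean and $M_u=M_v$ for
adjacent deep vertices $u,v\notin W$.

\begin{lemma}\label{smooth}
Let $K$ be a phase, $g\geq n$ and $|U|\leq gn^{11}$. The configurations that have only inner defects,
have at most $g$ active vertices in $U$, and are not $(U,g)$-smooth, have total weight at most
$\Pi_K\exp(-gn^{-0.7})$.
\end{lemma}

\pf
We give each such configuration a system of lists $L_v\ni z_v$, $v\in V_1$, from a small family.
We then show that it fits its lists badly, and that this is expensive.

\head{Step 1} (lists):
Sample $D\subseteq U$ with probability $\sigma^3/n$. Let $L_v=\bigcap_{u\in D\cap\Gamma(v)}M_u$ for inner
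$v\in V_1$, and $L_v=\GG$ for other $v\in V_1$. An inner $v\in V_1$ is \textit{exceptional} if
$L_v\not\subseteq M_u$ for more than $d(v)/100$ neighbors $u$. By a union bound over the value of $L_v$,
this has probability at most $e^{2\sigma^2-\sigma^3/100}$. So with probability at least $1/2$, at most
$g/n$ vertices are exceptional and at most $4\sigma^3g/n$ vertices of $D$ are active.
Fix a set $D$ for which this holds for half of the total weight, and keep only these configurations.

As long as some inner $u\in V_0$ has $L_v\not\subseteq M_u$ for more than $d(u)/100$ neighbors $v$,
intersect the lists of its neighbors with $M_u$. This creates no exceptional vertices.
For the final lists, define the \textit{cost} $b_u$ of $u\in U$ as $1$ if $u$ is not clean, and otherwise
as the fraction of neighbors $v$ with $M_u\not\subseteq L_v$. Let $b=\sum_{u\in U}b_u$.

Consider a vertex $v$ whose list has shrunk. There are $O(g)$ inner vertices of $V_1$ that are exceptional
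or have at least half of their neighbors active. If $v$ is not one of them, then its initial list was
contained in $K_1$. Its final list is then a proper subgroup of $K_1$, so $v$ contributes at least $1/2k$
to $b$ through its inactive neighbors. Hence $O(g+b)$ lists shrink, each at most $2\sigma$ times, and
there are $O(\sigma(g+b)/n)$ rounds. The final lists are determined by the vertices used in these rounds,
the active vertices of $D$, and their groups $M_u$. So the configurations with $\lfloor b\rfloor=j$ use
at most $\exp(O(\sigma^5(g+j)/n))$ systems of lists.

\head{Step 2} (the cost is large):
Call an edge $uv$ with $u\in U$ \textit{tame} if $u$ is clean and $M_u=L_v$. Let $W_1$ consist of the
inner vertices at which more than $1/20$ of the edges are not tame. Each $u\in W_1\cap V_0$ has
$b_u\geq1/25$. Each $v\in W_1\cap V_1$ that is not exceptional has at least $d(v)/25$ edges that each
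contribute at least $1/kn$ to $b$. Let $W$ consist of $W_1$ and all vertices with more than $1/20$ of
their neighbors in $W_1$. Then $|W|=O(b+g/n)$, and inner vertices of $V_0\setminus W$ are clean.

For an edge $uv$ with $u\in V_0$, the $4$-cycles $uv'u'v$ match all but at most $k$ neighbors $v'$ of $u$
with all but at most $k$ neighbors $u'$ of $v$. Let $u,v\notin W_1$ be inner. Whenever $u'v$ is tame,
$z_{v'}\in M_{u'}=L_v$. So more than $2d(u)/3$ of the values around $u$ lie in $L_v$, and since $u$ is
clean, $M_u\subseteq L_v$. If $u,v\notin W$ are deep, then one of the cycles has $u',v'\notin W_1$ and
tame edges $uv'$ and $u'v$. Therefore also $L_v=M_{u'}\subseteq L_{v'}=M_u$.
As $z$ is not smooth, $|W|>gn^{-0.65}$, and so $b\geq cgn^{-0.65}$.

\head{Step 3} (summation):
Fix the lists and $j$. Give each element of $\GG$ mass $1/|K_1|$. For $u\in U$ let $m_u=d(u)+k$, and for
$a\in\prod_{v\in\Gamma(u)}L_v$ put
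\[
F_u(a)=\big(f(a)/|K_0|\big)^{m_u}\exp\big(c_0m_ub_u-4\sigma^2\,1[u\text{ is active}]\big),
\]
where $c_0>0$ is a small constant. Both $b_u$ and activity are functions of $a$. Put $F_u=0$ elsewhere.
By Lemma \ref{local}, the tuples that are not clean contribute at most $e^{-cn}$ to $\int F_u$.
The clean tuples generating $M$ all have the same cost, and there are at most
$|M|^{d(u)}2^{-d(u)b_u}$ of them. They contribute at most $(1+e^{-cn})(|M^\perp|/|K_0|)^k$, multiplied by
$e^{-4\sigma^2}$ unless $M=K_1$. Hence $\int F_u\leq1+e^{-\sigma}$.

For $v\in V_1$ let $\eta_v=1-\sum_{u\in U\cap\Gamma(v)}1/m_u$. This is positive, and at most $2k/n$ if $v$
is inner. Let $\psi_v=1$ on $K_1$. Outside $K_1$, let $\psi_v=e^{-2\sigma}$ if $v$ is inner and $\psi_v=0$
otherwise. Then $\int\psi_v\leq1+e^{-\sigma}$, and $\int\psi_v=1$ unless $v$ is inner.
There are at most $kg$ defects in $V_1$, because all their neighbors are active.
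Summing first over the values on $V_0$, the total weight for these lists and this $j$ is at most
\[
\Pi_K\,e^{-c_0j+O(\sigma^2g/n)}\int\prod_{u\in U}F_u^{1/m_u}\prod_{v\in V_1}\psi_v^{\eta_v}
\leq\Pi_K\,e^{-c_0j+O(\sigma^2g/n)},
\]
by Theorem \ref{finner}. Since $\sigma^5/n=n^{-0.75}$, summing over the lists and over
$j\geq cgn^{-0.65}$ proves the lemma. $\Box$

\begin{lemma}\label{order}
(i) The configurations near no phase have total weight at most $|\GG|^{N/2}\exp(-Nn^{-0.8})$.

\noindent
(ii) For each phase $K$, the configurations whose defects form a linked set $S$ with
$n^{0.9}\leq|S|\leq\epsilon N$ have total weight at most $\Pi_Ke^{-n}$.
\end{lemma}

\pf
(i) Apply Lemma \ref{smooth} with $U=V_0$, $g=N$ and any phase. It remains to treat smooth $z$.
By Lemma \ref{iso}, one component of $G'-W$ contains all but $O(Nn^{-0.15})=o(\epsilon N)$ vertices.
On it $M_v$ is a constant $M$. If $z$ is not near $(M^\perp,M)$, then at least $\epsilon N/2$ clean
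vertices $u$ have $z_u\notin M_u^\perp$. So $w(z)\leq e^{-c\epsilon nN}$, and there are only
$|\GG|^N\leq e^{\sigma N}$ configurations.

(ii) Let $g'=|\Gamma[S]|\geq n^{1.9}/2$ and $g=(10k+2)g'$. Exchanging the roles of the classes if
necessary, assume $|\Gamma(S\cap V_1)|\geq|\Gamma(S\cap V_0)|$. Then $|\Gamma(S\cap V_1)|\geq g'/(2k+2)$.
Choose a maximal $S'\subseteq S$ with pairwise distances at least $3$, and let $U$ consist of the vertices
of $V_0$ within distance $10$ of $S'$. The set $S'$ is $O(1)$-linked and has at most $g'/n$ elements.
So there are $Nn^{O(g/n)}$ choices for $U$, we have $|U|\leq gn^{11}$, and all vertices within distance
$3$ of $S$ are deep.

Given $S$ and the values on $\Gamma[S]$, the other values range freely over the groups $K_v$ and do not
affect the weight. At most $(10k+1)g'$ vertices lie in $\Gamma[S]$ or have at least a tenth of their
neighbors there. By \eqref{twofifths} and Hoeffding's inequality, any other vertex of $U$ is active for at
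most an $e^{-cn}$ fraction of the choices. Losing a factor $2$, we may assume that at most $g$ vertices of
$U$ are active.

Suppose that such a configuration is $(U,g)$-smooth. Let $Y_0=\Gamma(S\cap V_1)\setminus W$ and
$Y=\Gamma[Y_0]\setminus W$. A vertex $u\in V_0$ lies in $\Gamma(S\cap V_1)$ if and only if
$M_u\not\subseteq K_1$, so by smoothness $W$ meets every edge leaving $Y$. Each vertex of $Y_0$ is clean,
and hence has more than a third of its neighbors in $S$. Thus $|Y_0|\leq3k\epsilon N$ and $N-|Y|\geq N/3$.
Lemma \ref{iso} gives $|\Gamma(S\cap V_1)|\leq|Y|+|W|=O(gn^{-0.15})$, a contradiction.
By Lemma \ref{smooth}, the total weight is at most
$4\Pi_K\sum_{g\geq n^{1.9}}Nn^{O(g/n)}\exp(-gn^{-0.7})\leq\Pi_Ke^{-n}$. $\Box$

\medskip
Write $e(t)=e^{2\pi it}$ and $\chi_z=\prod_{uv\in E(G_p)}e(z_u\cdot z_v)$. Let $w_G\leq w$ be the weight
formed with all edges of $G$. Since $|q+pe(t)|\leq e^{-8pq\|t\|^2}$, we have $|\E\chi_z|\leq w_G(z)$.
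Call a phase \textit{proper} if $H$ is bipartite or $K_0=K_1$. For a proper phase, $K_u\perp K_v$ for
every edge $uv$ of $G$.

\begin{lemma}\label{negl}
Let $\Phi$ be a function of the set of isolated vertices with $|\Phi|\leq1$. The sum of
$|\E[\Phi\chi_z]|$ over all $z$ that are near no phase, near two phases, or near an improper phase is at
most $|\GG|^{N/2}\exp(-Nn^{-0.9})$.
\end{lemma}

\pf
By M\"obius inversion, $\Phi=\sum_Ic_I1[\text{all vertices of $I$ are isolated}]$ with $|c_I|\leq2^{|I|}$.
At least $n|I|/2$ edges meet $I$, so
\[
|\E[\Phi\chi_z]|\leq w_G(z)\sum_I2^{|I|}(qe^\beta)^{n|I|/2}\leq w_G(z)\exp(Ne^{-cn}).
\]
Lemma \ref{order}(i) handles the configurations near no phase. For the others, the positions and values
of the defects can be chosen in $e^{o(N)}$ ways. Distinct phases satisfy
$|K_0\cap K_0'||K_1\cap K_1'|\leq|\GG|/2$, so at most $|\GG|^{N/2}e^{-cN}$ configurations are near two phases.
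If $K$ is improper, then $K_i\not\subseteq K_i^\perp$ for some $i$, and $H$ has an edge inside a class of
$H'$. Its copies in the first coordinate include $cN$ disjoint edges inside $V_i$ that avoid the defects.
By \eqref{twofifths}, each has mean weight at most $1-c$ when its ends range over $K_i$.
So the sum of $w_G$ near $K$ is at most $|\GG|^{N/2}e^{-cN}$. $\Box$

\bigskip
\noindent
\textit{Proof of Theorem \ref{main}:}
Lemma \ref{support} gives (a), and Lemma \ref{mult} with $t=Cn/\ln\ln n$ gives (b).

Let $\ell$ be a prime between $\exp(n^{3/100})$ and twice this number, and let $\FF=\FF_\ell(\alpha)$
have degree at most $D=n^{1/100}$ over $\FF_\ell$. If $H$ is not bipartite, let $\Theta=\alpha I$.
If $H$ is bipartite, assume $\alpha\neq0$ and let $\Theta$ be diagonal with entries $1$ on $V_0$ and
$\alpha$ on $V_1$. Take $\GG=\FF^2$ with $(x,y)\cdot(x',y')=\mathrm{Tr}(xy'+x'y)/\ell$, so that
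$|\GG|\leq e^\sigma$. For $x\in\FF^V$, writing $z=(x,y)$,
\begin{equation}\label{fourier}
1[(A-\Theta)x=0]=|\FF|^{-N}\sum_{y\in\FF^V}\chi_z\prod_ve\big(-\mathrm{Tr}(\Theta_vx_vy_v)/\ell\big).
\end{equation}

Call a vector \textit{sparse} if it has at most $\epsilon N$ nonzero entries. The expected number of
sparse kernel vectors whose support is linked and has at least two elements is at most $e^{-cn}$.
For supports smaller than $n^{0.9}$ this is Lemma \ref{silent}. For the others it follows from
\eqref{fourier} and Lemma \ref{order}(ii) with $K_0=K_1=0\times\FF$.
Let $R$ count the sparse kernel vectors, including $0$, whose support has no linked component of size one.
Different linked components involve disjoint sets of edges, so $\E R\leq\exp(e^{-cn})=1+o(1)$.
This argument works for every diagonal $\Theta$. The number of all sparse kernel vectors is $R$ if
$\Theta$ is invertible, and at most $|\FF|^XR$ if $\Theta=0$.

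Sum \eqref{fourier} over $x$, multiply by $\Phi$ and take expectations. By Lemma \ref{negl}, up to an
error $o(1)$ we may sum over the proper phases $K$ and over all $z$ near $K$.
These $z$ form $e^{o(N)}$ cosets of $\prod_vK_v$. On each coset $\chi_z$ is a constant times a character,
so the sum factors over the vertices. The factor at $v$ is a quadratic Gauss sum over $K_v$ with bilinear
form $-(\Theta_va)\cdot b$. Unless $\Theta_vK_v\subseteq K_v^\perp$, its modulus is at most
$|K_v|/\sqrt2$. So $K$ contributes at most $e^{-cN}$ unless this inclusion holds on both classes.

In that case $K_0=K_1$ and $\alpha K_0\subseteq K_0$. (For bipartite $H$ the inclusions read
$K_0\subseteq K_1$ and $\alpha K_1\subseteq K_0$.) Hence $K_0=K_0^\perp$ is a line over $\FF$.
A vector $(x,y)$ spanning it has $2xy=0$, so $K_0$ is $0\times\FF$ or $\FF\times0$.
By \eqref{fourier} and the symmetry between $x$ and $y$, each of these two phases contributes exactly the
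number of sparse kernel vectors. Take $\Phi=1$ if $\alpha\neq0$, and $\Phi=\ell^{-X}$ if $\alpha=0$. Then
\begin{equation}\label{two}
\E\big[\Phi\,|\ker(A-\Theta)|\big]\leq2+o(1).
\end{equation}

Let $\theta\neq0$ be an eigenvalue of degree at most $D$. Let $\varphi$ be the minimal polynomial of
$\theta^2$ if $H$ is bipartite, and of $\theta$ otherwise. Its roots have modulus at most $(kn)^2$.
So there are $\exp(O(D^2\ln n))$ candidates for $\varphi$, and $0<|\varphi(0)|<\ell$.
Regarded as an integer polynomial in $\alpha$, $\det(A-\Theta)$ is divisible by $\varphi$; in the bipartite
case, multiply an eigenvector by $\theta$ on $V_0$ to see this. Hence $A-\Theta$ is singular when $\alpha$
is a root of $\varphi$ modulo $\ell$. By \eqref{two}, this has probability at most $3/\ell$ for each
candidate. So (c) fails with probability at most $\exp(-n^{3/100}/2)$.

The rank is at most the value in (d), and at least the rank over $\FF_\ell$. If $H$ is not bipartite, then
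\eqref{two} with $\alpha=0$ shows that the nullity exceeds $X$ with probability at most $3/\ell$.
If $H$ is bipartite, let $B$ be the $V_0\times V_1$ block of $A$, and take $\GG=\FF_\ell$ with
$a\cdot b=ab/\ell$. Then $|\ker B|=\ell^{-|V_0|}\sum_z\chi_z$. The phase $(\FF_\ell,0)$ contributes the
number of sparse vectors in $\ker B$, which is at most $\ell^{X_1}R$, with $R$ defined for $\Theta=0$.
The only other phase, $(0,\FF_\ell)$, contributes $\ell^{|V_1|-|V_0|}$ times the number of sparse vectors
in $\ker B^{\top}$, which is at most $\ell^{X_0}R$. With
$\Phi=\ell^{-X_1}1[\,|V_1|-X_1\leq|V_0|-X_0]$, Lemma \ref{negl} gives $\E[\Phi|\ker B|]\leq2+o(1)$.
The same holds with the classes exchanged, so (d) fails with probability at most $6/\ell$.

Finally, the multiple nonzero eigenvalues have total multiplicity at most $2\sum_{t\geq1}m_t$.
Under (d), the multiplicity of $0$ is at most $2X+(k-2)^n$, and $\E X\leq q^nN$.
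The last assertion now follows from Lemma \ref{mult}. $\Box$

\bigskip
\noindent
\textit{Proof of Corollary \ref{cor}:}
Define $p_-<p_+$ by $\E X=n$ and $\E X=1/n$. On $[p_-,p_+]$, $q$ tends to the root $q_0\in(0,1)$ of
$P(H,x)=1$. As $P(H,q_0^2)\leq q_0<1$, these $p$ are admissible for a suitable $\kappa$.
Let $\mathcal B$ be the set of graphs that have no isolated vertex and are not generic.
By Theorem \ref{main}, $\PP[G_p\in\mathcal B]\leq\exp(-n^{1/50})$ on $[p_-,p_+]$.
A generic graph has $X=0$, and $\PP[X=0]\to e^{-\lambda}$ if $\E X\to\lambda$ \cite{Jo}.
This proves the first statement.

For the second, couple the graphs $G_p$ by independent uniform edge labels, and let $p^*$ be the time at
which the last isolated vertex disappears. On $[p_-,p_+]$ we have
$\mathrm{Var}\,X\leq(1+o(1))\E X$, so $p^*\in[p_-,p_+]$ with probability $1-o(1)$.
Let $X'$ count the edges of $G_p$ with an end of degree one. The expected number of vertices of degree one
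is $O(n\,\E X)$, and two vertices share at most one edge, so $\E[X'^2]=O(n^4)$ on this interval.
Summing over the edge with label $p^*$ and using Cauchy--Schwarz,
\[
\PP\big[p^*\in[p_-,p_+],\ G_{p^*}\in\mathcal B\big]
=\int_{p_-}^{p_+}\E\big[X'\,1[G_p\in\mathcal B]\big]\frac{dp}{p}
=O\big(n^2\exp(-n^{1/50}/2)\big).\quad\Box
\]

\section{Conclusion}

The degree sequence of $H$ determines two spectral thresholds of $H^n_p$. Localized eigenvectors, large
multiplicities and low algebraic degrees leave the nonzero spectrum together with the isolated edges, at
$P(H,q^2)=1$. Unless $H$ is an unbalanced bipartite graph, the eigenvalue $0$ leaves together with the
isolated vertices, at $P(H,q)=1$. The exponents in Theorem \ref{main} have not been optimized.
We expect that under the assumptions of Corollary \ref{cor} every eigenvalue is simple at the hitting
time, but we have not proved this. Inequality \eqref{key} needs many idle steps to overcome the factor $N$,
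and a double eigenvalue provides only one.

\end{document}
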